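\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqd}{\stackrel{d}{=}}

\begin{document}

\title[Periodic Gibbs measures via strip crossings]{Periodic Gibbs measures for the box-ball system via strip crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Croydon and Sasada proved that the periodic Gibbs measures of the box-ball system are invariant under the dynamics, and that the i.i.d., Markov and bounded soliton configurations are infinite volume limits of such measures. We give a simpler proof. The soliton numbers are expressed as counts of strip crossings, which reduces their conservation to the fact that a periodic path crosses a strip equally often in each direction. The three limits all follow from one observation about closed paths of a finite Markov chain.
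\end{abstract}

\maketitle

\section{Introduction}

The box-ball system (BBS) is a cellular automaton devised by Takahashi and Satsuma \cite{TS} as a discrete model of solitons. Its states are configurations $\eta\in\{0,1\}^\Z$, with $1$ marking a particle. In one time step, a carrier sweeps $\Z$ from left to right, collecting every particle it meets and, whenever it is loaded, leaving one at each vacant site. To allow infinitely many particles, we use the formulation of \cite{CKSS} in terms of Pitman's transformation. The path encoding $S$ of $\eta$, its past maximum $M$ and the carrier $W$ are defined by
\[S_0:=0,\qquad S_n-S_{n-1}:=1-2\eta_n,\qquad M_n:=\sup_{m\leq n}S_m,\qquad W:=M-S.\]
If $M_0<\infty$, then the next state $T\eta$ is the configuration with path encoding $TS:=2M-S-2M_0$. Write $(R\eta)_n:=\eta_{1-n}$ and $\bar{W}_n:=W_{-n}$ for the reflected configuration and carrier. For random $\eta$, we are interested in the three symmetries
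\begin{equation}\label{three}
R\eta\eqd\eta,\qquad \bar{W}\eqd W,\qquad T\eta\eqd\eta.
\end{equation}

The measures introduced by Croydon and Sasada \cite{CS} live on the set $\X_N$ of $N$-periodic configurations with fewer than $N/2$ particles per period. For $x\in\X_N$, let $f_0(x)$ be the number of particles per period and $f_1(x)$ the number of adjacent pairs $10$ per period. Let $H$ delete all such pairs simultaneously, so that $Hx$ is a periodic word with period $N-2f_1(x)$, and set $f_k(x):=f_1(H^{k-1}x)$ for $k\geq2$. For $k\geq 1$, the quantity $f_k$ is interpreted as the number of solitons of size at least $k$. Given $\beta_0,\beta_1,\ldots\in\mathbb{R}\cup\{\infty\}$, the periodic Gibbs measure is the law of the configuration $\eta^N$ with
\begin{equation}\label{gibbs}
\PP\left(\eta^N=x\right)\propto\exp\left(-\sum_{k=0}^\infty\beta_kf_k(x)\right),\qquad x\in\X_N,
\end{equation}
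where $\infty\cdot0:=0$. (The empty configuration has weight one, so \eqref{gibbs} can always be normalised.) Three choices of parameters correspond to stationary configurations $\eta$ studied in \cite{CKSS}. In each, any $\beta_k$ not mentioned is zero.
\begin{itemize}
\item[(a)] \emph{I.i.d.\ configuration.} Here $p\in(0,\frac12)$, the $\eta_n$ are independent Bernoulli($p$) variables, and $\beta_0=\log\frac{1-p}{p}$.
\item[(b)] \emph{Markov configuration.} Here $p_0,p_1\in(0,1)$ satisfy $p_0+p_1<1$, $\eta$ is the stationary Markov chain on $\{0,1\}$ whose transition matrix has $P(j,1)=p_j$, and
\[\beta_0=\log\frac{1-p_0}{p_1},\qquad\beta_1=\log\frac{p_1(1-p_0)}{p_0(1-p_1)}.\]
\item[(c)] \emph{Bounded soliton configuration.} Here $p\in(0,1)$ and $K\in\N$. Let $P_K$ be the matrix on $\{0,\dots,K\}$ whose non-zero entries are $P_K(u,u+1)=p$ for $u<K$, and $P_K(u,\max\{u-1,0\})=1-p$. Let $\lambda$ be its Perron--Frobenius eigenvalue, $h$ a positive right eigenvector, and $Y$ the stationary chain with transition matrix
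\[Q_K(u,v):=\frac{P_K(u,v)h(v)}{\lambda h(u)}.\]
Then $\eta_n:=\one_{\{Y_n=Y_{n-1}+1\}}$. The parameters are $\beta_0=\log\frac{1-p}{p}$ and $\beta_k=\infty$ for $k>K$.
\end{itemize}
The purpose of this article is to give a simpler proof of the main result of \cite{CS}, which is as follows.

\begin{thm}[{\cite[Corollary 2.9 and Proposition 2.14]{CS}}]\label{main}
(i) For every $N\in\N$ and every choice of $(\beta_k)_{k\geq0}$, the configuration $\eta^N$ is stationary under spatial shifts and satisfies all three conditions of \eqref{three}. In particular, its law is invariant under $T$.\\
(ii) In each of the cases (a), (b) and (c), $\eta^N$ converges in distribution to $\eta$ as $N\to\infty$.
\end{thm}

Part (i) rests on the conservation of the $f_k$. The shortest earlier argument for this that we know is due to Yoshihara, Yura and Tokihiro \cite[Proposition 2.1]{YYT}; see also \cite[Lemma 2.1]{LLP} and \cite[Proposition 3]{FG2}. It compares $H$ with the deletion of pairs $01$, deduces that $H$ commutes with $T$ up to a shift, and iterates. To obtain all of \eqref{three}, the proof in \cite{CS} uses the same comparison together with a third deletion rule, which acts on the increments of the carrier. We need none of these commutation relations. Instead, we observe that $f_k+f_{k+1}+\cdots$ counts the downward crossings by $S$ of strips of height $k$. This count is visibly unchanged by $R$. It is also the number of \emph{upward} crossings by the carrier, and the same count for $Tx$ is the number of \emph{downward} crossings by the carrier. The two agree because the carrier is periodic.

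Part (ii) is proved case by case in \cite{CS}, and most of the work is in (c). That case uses taboo asymptotics from \cite{GT}, followed by a separate argument to restore the constraint $f_0<N/2$, which relies on the ergodicity and density of the limit as established in \cite{CKSS}. Here the constraint becomes the requirement that the carrier makes a flat step, and the factors of $h$ cancel around a cycle. All three cases are then instances of one lemma.

Several ingredients are borrowed. Reading the output of the system from the reversed carrier goes back to Reich's proof of Burke's theorem \cite{Reich}, and is used in \cite{HMOC,CKSS} and \cite[Remark 2.10]{CS}. The effect of $H$ on excursions is the leaf trimming of Levine, Lyu and Pike \cite{LLP}. Strip crossings and trimmed trees are familiar tools in the study of real paths \cite{NP,Picard,Loch}, although we are not aware of the balance of crossings having been used to prove conservation for the BBS. Lemma \ref{loop} is a standard transfer matrix argument, and is in essence how \cite{CS} treats case (b). A different route to invariant measures with soliton weights, through the slot decomposition, is taken in \cite{FNRW,FG}. We do not revisit the scaling limits or the Toda lattice results of \cite{CS}.

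The two parts of Theorem \ref{main} are proved in Sections \ref{invsec} and \ref{limsec}, respectively. Section \ref{twosec}, which is not needed for the theorem, recovers the invariance of the three limits and the general criterion quoted as \cite[Theorem 1.1]{CS}. The only outside facts used are those for an irreducible aperiodic finite Markov chain with transition matrix $Q$ and stationary law $\pi$: namely, $Q^n(u,v)\to\pi(v)$, and the empirical frequency of each transition $(u,v)$ converges almost surely to $\pi(u)Q(u,v)$. We write $\N=\{1,2,\dots\}$ and $\Z_+=\N\cup\{0\}$, and spaces of sequences carry the product topology.

\section{Invariance of periodic Gibbs measures}\label{invsec}

\subsection{Carrier paths}
Call $w:\Z\to\Z_+$ a \emph{load path} if each step $(w_{n-1},w_n)$ is \emph{up} (increment $1$), \emph{down} (increment $-1$) or \emph{flat} (equal to $(0,0)$). Suppose $M_0<\infty$. Since $M_n=\max\{M_{n-1},S_n\}$, we have $W_n=\max\{W_{n-1}+2\eta_n-1,0\}$. Hence $W$ is a load path, and $M$ increases, by one, exactly at the flat steps of $W$. As $TS=W+M-2M_0$, it follows that
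\begin{equation}\label{updown}
\eta_n=\one_{\{W_n=W_{n-1}+1\}},\qquad (T\eta)_n=\one_{\{W_n=W_{n-1}-1\}}.
\end{equation}

\begin{lem}\label{carrier}
A load path with zeros at arbitrarily negative times is the carrier of the configuration that marks its up steps. The map $x\mapsto W$ is a bijection from $\X_N$ onto the set of $N$-periodic load paths with a flat step.
\end{lem}
\begin{proof}
Let $w$ be as in the first claim, and let $S$ encode its up steps. The path $S+w$ increases at flat steps and is otherwise constant. Since it dominates $S$, we have $S+w\geq M$. If $m$ is the last zero of $w$ at or before $n$, then $S_n+w_n=S_m\leq M_n$. So $w=M-S$.

For $x\in\X_N$, both $S$ and $M$ increase by $S_N>0$ over each period, so $W$ is periodic and has a flat step. It determines $x$ by \eqref{updown}. Conversely, an $N$-periodic load path has as many up steps as down steps per period. If it also has a flat step, then it has fewer than $N/2$ up steps per period, and the first claim applies.
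\end{proof}

The set of paths in Lemma \ref{carrier} is closed under reflection. We may therefore define an involution $J$ of $\X_N$ by letting $Jx$ be the configuration with carrier $\bar W$. Step $n$ of $\bar W$ is up exactly when step $1-n$ of $W$ is down, so \eqref{updown} gives
\begin{equation}\label{factor}
T=RJ\qquad\text{on }\X_N.
\end{equation}

\subsection{Soliton numbers and strip crossings}
For $k\geq1$, call an integer interval $[a,b]$ a \emph{$k$-descent} of a path $u$ if
\[u_a-u_b=k\qquad\text{and}\qquad u_b<u_n<u_a\quad\text{for all }a<n<b.\]
A \emph{$k$-ascent} of $u$ is a $k$-descent of $-u$. For $x\in\X_N$, let $g_k(x)$ be the number of $k$-descents of $S$ per period. For example, $g_1$, $g_2$ and $g_3$ count the occurrences in $x$ of the words $1$, $11$ and $1(10)^j11$ with $j\geq0$, respectively.

\begin{lem}\label{cross}
On $\X_N$, we have $f_0=g_1$, and $f_k=g_k-g_{k+1}$ for $k\geq1$.
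\end{lem}
\begin{proof}
A particle at $a+1$ begins an excursion of $S$ below the level $S_a$, which ends because $S_n\to\infty$. Define the \emph{depth} of the particle to be $S_a$ minus the minimum of this excursion. A $k$-descent starts at $a$ exactly when there is a particle of depth at least $k$ at $a+1$, and it is then unique. So $g_k$ counts the particles of depth at least $k$, and it remains to show that $f_k$ counts those of depth exactly $k$.

The particles of depth one are those followed by a $0$, which are the ones counted by $f_1$ and deleted by $H$. On the path, $H$ erases each local minimum and merges its two neighbours, leaving all other heights unchanged. An excursion of depth $d\geq2$ thus keeps its first and last steps and loses its points at depth $d$, while their neighbours at depth $d-1$ remain. So the depth of every surviving particle falls by one. Since $Hx$ again has more $0$s than $1$s per period, the claim follows by induction.
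\end{proof}

\begin{lem}\label{sym}
For $x\in\X_N$ and $k\geq1$, we have $g_k(Rx)=g_k(x)=g_k(Jx)$.
\end{lem}
\begin{proof}
The path encoding of $Rx$ is $n\mapsto-S_{-n}$. It has the $k$-descent $[-b,-a]$ exactly when $S$ has the $k$-descent $[a,b]$, which gives the first equality.

Next, $M$ is constant on any descent of $S$, where $S$ stays below its initial value. It is also constant on any ascent of $W$, where there is no flat step. As $W=M-S$, we obtain
\begin{equation}\label{asc}
g_k(x)=\#\{k\text{-ascents of }W\text{ per period}\}.
\end{equation}
The same formula for $Jx$, whose carrier is $\bar W$, reads
\[g_k(Jx)=\#\{k\text{-descents of }W\text{ per period}\}.\]
Now fix $j\in\Z_+$, and observe $W$ only at the times when it lies in $\{j,j+k\}$. The switches from $j$ to $j+k$ are the $k$-ascents starting at level $j$, and the switches back are the $k$-descents ending at level $j$. The two kinds of switch alternate, so they are equally numerous in a period. Summing over $j$ gives the second equality.
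\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By Lemmas \ref{cross} and \ref{sym}, the weight \eqref{gibbs} is preserved by the involutions $R$ and $J$. This gives the first two conditions of \eqref{three}, and the third follows from \eqref{factor}. Stationarity holds because shifts preserve each $g_k$.
\end{proof}

\section{Infinite volume limits}\label{limsec}

We first show that closing a finite Markov chain into a long cycle has a negligible local effect, even when a likely constraint is imposed.

\begin{lem}\label{loop}
Let $Y$ be a stationary, irreducible, aperiodic Markov chain on a finite set, with transition matrix $Q$. Let $A_N$ be sets of paths such that $\PP((Y_n)_{n=0}^N\in A_N)\to1$. Choose $(Y^N_n)_{n=0}^N$ with probability proportional to
\begin{equation}\label{loopweight}
\one_{\{y\in A_N,\:y_N=y_0\}}\prod_{n=1}^NQ(y_{n-1},y_n).
\end{equation}
Then $(Y^N_n)_{n=0}^m$ converges in distribution to $(Y_n)_{n=0}^m$ for each fixed $m$.
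\end{lem}
\begin{proof}
Let $\pi$ be the stationary law, and identify sets of paths with events for $Y$. The total weight of a set $B$ is
\begin{equation}\label{mass}
\EE\left(\one_B\one_{A_N}\frac{\one_{\{Y_N=Y_0\}}}{\pi(Y_0)}\right).
\end{equation}
Dropping $\one_{A_N}$ changes this by at most $\PP(A_N^c)/\min\pi$, which tends to zero. If $B$ depends only on the first $m+1$ coordinates, then what remains is
\[\EE\left(\one_B\frac{Q^{N-m}(Y_m,Y_0)}{\pi(Y_0)}\right)\to\PP(B).\]
Taking $B$ to be the whole space shows that the normalising constant tends to one.
\end{proof}

Each of the Gibbs measures in question has the form \eqref{loopweight}.

\begin{exmp}[I.i.d.\ and Markov configurations]\label{exmar}
Case (a) is case (b) with $p_0=p_1=p$, so consider (b). One period of $x$ contains the pairs $10$ and $01$ each $f_1$ times, the pair $11$ exactly $f_0-f_1$ times, and the pair $00$ exactly $N-f_0-f_1$ times. Therefore
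\[\prod_{n=1}^NP(x_{n-1},x_n)=(1-p_0)^Ne^{-\beta_0f_0(x)-\beta_1f_1(x)}.\]
So $(\eta^N_n)_{n=0}^N$ has the law \eqref{loopweight} with $Y=\eta$ and $A_N=\{\sum_{n=1}^Ny_n<N/2\}$. We have $\PP(A_N)\to1$ because $\eta$ has density $p_0/(1-p_1+p_0)<\frac12$.
\end{exmp}

\begin{exmp}[Bounded soliton configuration]\label{exbdd}
In case (c), Lemma \ref{cross} shows that $x$ has positive weight exactly when $g_{K+1}(x)=0$. Since $W$ visits $0$ in every period, \eqref{asc} shows that this is equivalent to $\max W\leq K$. For such $x$, the factors of $h$ cancel around the cycle, leaving
\[\prod_{n=1}^NQ_K(W_{n-1},W_n)=\lambda^{-N}p^{f_0(x)}(1-p)^{N-f_0(x)}=\left(\frac{1-p}{\lambda}\right)^Ne^{-\beta_0f_0(x)}.\]
By Lemma \ref{carrier}, the carrier $(W^N_n)_{n=0}^N$ of $\eta^N$ therefore has the law \eqref{loopweight} with $Q=Q_K$ and $A_N$ the set of paths with a flat step. The matrix $Q_K$ is irreducible and $Q_K(0,0)>0$. Hence the chain is aperiodic and $\PP(A_N)\to1$.
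\end{exmp}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Apply Lemma \ref{loop} to the two examples, in the second reading off $\eta^N$ and $\eta$ as the up steps of $W^N$ and $Y$. This gives convergence on the sites $1,\dots,m$ for every $m$. By stationarity, the same holds on every finite set of sites.
\end{proof}

\section{Symmetries of two-sided configurations}\label{twosec}

The invariance of the three limiting configurations is established in \cite[Theorem 1.8]{CKSS}, where the Markov case draws on \cite{HMOC}. It can now be deduced from the periodic case.

\begin{cor}
The configurations $\eta$ of (a), (b) and (c) satisfy all three conditions of \eqref{three}.
\end{cor}
\begin{proof}
By \eqref{updown}, each of $\eta$, $R\eta$, $T\eta$ and $\bar W$ is a continuous function of $W$. In view of Theorem \ref{main}(i), it is enough to show that $W^N\to W$ in distribution. In case (c), Lemma \ref{carrier} gives $W=Y$, so this follows from Example \ref{exbdd}.

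In cases (a) and (b), let $W^{(m)}_n:=\max_{n-m\leq j\leq n}S_j-S_n$, which is a function of $\eta_{n-m+1},\dots,\eta_n$. On $\X_N$, we have $W=W^{(N)}$. By \eqref{mass}, for large $N$ the law of $(\eta^N_n)_{n=1}^N$ is at most $C:=2/\min\pi$ times that of $(\eta_n)_{n=1}^N$. So, for large $N\geq m$,
\[\PP\left(W^N_N\neq W^{N,(m)}_N\right)\leq C\,\PP\left(W^{(N)}_N\neq W^{(m)}_N\right)\leq C\,\PP\left(W_0\neq W^{(m)}_0\right).\]
The right-hand side tends to zero as $m\to\infty$, since $M_0$ is almost surely finite. By stationarity, the same bound holds at every site. As $W^{N,(m)}\to W^{(m)}$ in distribution for each $m$ by Theorem \ref{main}(ii), the result follows.
\end{proof}

Finally, the factorisation \eqref{factor} extends beyond periodic configurations, and yields the general criterion of \cite{CKSS}. The idea is the same as in that work; we include a direct proof for completeness. Write $I_n:=\inf_{m\geq n}S_m$ and, when $I_0>-\infty$, set $T^{-1}S:=2I-S-2I_0$. Since $Rx$ has path encoding $n\mapsto-S_{-n}$, we have $T^{-1}=RTR$. Let $\mathcal{S}^{rev}$ be the set of paths for which $T^{-1}TS$ and $TT^{-1}S$ are both defined and equal to $S$.

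\begin{prop}[{\cite[Theorem 1.7]{CKSS}, quoted as \cite[Theorem 1.1]{CS}}]
Suppose $S\in\mathcal{S}^{rev}$ almost surely. Then any two of the conditions of \eqref{three} imply the third, and in that case, almost surely, $T^kS\in\mathcal{S}^{rev}$ for all $k\in\Z$.
\end{prop}
\begin{proof}
Let $I'$ be the future minimum of $TS$. The identity $T^{-1}TS=S$ says that $I'-I'_0=M-M_0$, so $TS-I'$ and $W$ differ by a constant. Both are non-negative, and both vanish somewhere because the paths are integer-valued. Hence $TS-I'=W$. The carrier of $RT\eta$ is $n\mapsto(TS-I')_{-n}$, and so it equals $\bar W$.

A configuration and its carrier determine each other. The conditions \eqref{three} therefore say that the law of $\eta$ is preserved by $R$, $RT$ and $T$, respectively. As $R$ is an involution, any two of these statements imply the third. The law is then also preserved by $T^{-1}=RTR$, so every $T^kS$ has the law of $S$, which proves the last claim.
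\end{proof}

\end{document}
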